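\documentclass[letterpaper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\W{\mathbb W}
\newcommand\HT{\mathfrak h}
\newcommand\DL{\operatorname{DLaguerre}}
\DeclareMathOperator{\Prob}{\mathsf{Prob}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The ASEP and the discrete Laguerre ensemble]{The ASEP and the discrete Laguerre ensemble:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Borodin-Olshanski identity between the $q$-Laplace transform of the height function of the ASEP with step initial condition and a multiplicative average over the discrete Laguerre ensemble.

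The $q$-factorial moments of the height function satisfy a discrete heat equation at distinct points and a three-term relation at coinciding points. The latter relation is a contraction in a weighted norm, so the two together determine the moments. The solution is a contour integral, which the generating function of the Laguerre polynomials identifies with an average over the ensemble. The proof uses no vertex model, no measure on partitions, no dual particle system, and no limit transition between processes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The link between exclusion processes and the Laguerre weight dates back to Johansson \cite{J}, who expressed the current of the totally asymmetric process through the largest eigenvalue of a Laguerre random matrix. For the partially asymmetric process (the ASEP), a Fredholm determinant formula was found by Tracy-Widom \cite{TW1,TW2} by means of the Bethe ansatz. Borodin-Corwin-Sasamoto \cite{BCS} gave another derivation, building on the self-duality of Sch\"utz \cite{Sch} and on Imamura-Sasamoto \cite{IS}; see Corwin \cite{C} for a survey of the two methods.

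In 2016, Borodin-Olshanski \cite{BO} discovered that the Laguerre weight governs the partially asymmetric case as well. The purpose of this note is to derive their theorem directly from the jump rules.

Fix $q\in(0,1)$. The ASEP particles live on $\Z$ and jump by one step to the right at rate $1$ and to the left at rate $q$, jumps to occupied sites being suppressed. At time $0$ the occupied sites are the negative integers. The \emph{height function} $\HT_t(x)$ is the number of particles in $[x,+\infty)$ at time $t$. The \emph{discrete Laguerre ensemble} $\DL^+(r,x+1)$ is the determinantal point process on $\Z_{\ge0}$ whose kernel is the matrix of multiplication by $\mathbf 1_{u>r}$ in the basis of orthonormal polynomials with the weight $u^xe^{-u}$ on $(0,+\infty)$.

\begin{theorem*}[Borodin-Olshanski]
For $t\ge0$, $x\in\Z_{\ge0}$, and $\zeta\in\C\setminus\{-1,-q^{-1},-q^{-2},\dots\}$,
$$
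\E\prod_{i\ge0}\frac1{1+\zeta q^{\HT_t(x)+i}}=\E\prod_{n\in Z}\frac1{1+\zeta q^n},
\qquad Z\sim\DL^+((1-q)t,x+1).
$$
\end{theorem*}

The full statement, which includes $x<0$, is Theorem \ref{th:main} below.

The proof in \cite{BO} passes through three auxiliary models. It starts from Borodin's identity \cite{B} between the stochastic six vertex model and a Schur measure, which rests on the moment formulas of Borodin-Petrov \cite{BP} and on the Macdonald difference operators. The Schur measure is rewritten as a Meixner ensemble, and that ensemble is shown to converge to the discrete Laguerre ensemble through the spectral theory of unbounded Jacobi matrices. Finally, the six vertex model is degenerated to the ASEP by comparing the moment formulas of \cite{BCG} and \cite{BCS}. Aggarwal-Borodin-Wheeler \cite[Appendix C]{ABW} later obtained the first of these steps from a determinant of Izergin-Korepin type; to reach the ASEP from there, one still needs both limit transitions.

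Our argument stays with the ASEP. After multiplication by $\prod_{i\ge0}(1+\zeta q^i)$, both sides of the theorem become entire in $\zeta$, and we show that their $k$th Taylor coefficients are given by the same $k$-fold integral over one circle. On the Laguerre side this takes one differentiation in $r$. On the ASEP side we consider
\begin{equation}\label{eq:U}
U_t(y)=\E\prod_{i=1}^k\bigl(q^{i-1}-q^{\HT_t(y_i)}\bigr),\qquad y_1\ge\dots\ge y_k.
\end{equation}
We need the value at $y_1=\dots=y_k=x$, but the time derivative of $U_t(y)$ is simple only when the $y_i$ are distinct. The main observation is that there is no need to differentiate anywhere else. When two coordinates coincide, the exclusion rule expresses $U_t(y)$ through two values further to the right. This relation is a contraction in a weighted supremum norm, and Gronwall's inequality then characterizes $U$ in a few lines (Lemma \ref{lm:unique}). In comparison with the duality method of \cite{BCS}, this dispenses with the duality theorem, with the uniqueness theory for the dual evolution, and with the summation over the positions of the dual particles.

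Several ingredients are borrowed. The linear equation for $q^{\HT}$ is due to G\"artner \cite{G}. The shifted products in \eqref{eq:U} appear in \cite[Lemma 9.11]{BP}, and the idea of matching them with elementary symmetric functions is from \cite{B}. The shape of the integral and the skew-symmetry argument come from Borodin-Corwin \cite{BC} and from \cite{BCS}. The integral formula for \eqref{eq:U} is also known. The closest work is Borodin-Corwin \cite[\S2.5]{BC-dyn}, where it is derived from duality for distinct $y_i$; the authors point out that their argument does not cover coinciding points, and refer to vertex model methods for that case. In discrete time, Bufetov-Korotkikh \cite{BK} proved moment formulas by checking a local relation on both sides, which is similar in spirit. Finally, the integrals in \eqref{eq:holes} are the terms of the Fredholm series of \cite{TW2,BCS}; for related kernel computations in the Hermite case see \cite{TW2} and Liechty-Wang \cite{LW}. What we add is the treatment of coinciding points and the direct identification of these integrals with the discrete Laguerre ensemble.

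None of the results just listed is assumed below. The only special formulas taken for granted are the Cauchy determinant, the finite $q$-binomial theorem, and the three classical formulas \eqref{eq:lag1}--\eqref{eq:lag2} for the Laguerre polynomials.

\section{The discrete Laguerre ensemble}\label{sc:DL}

\subsection{Generalities}
Fix $x\in\Z_{\ge0}$. The Laguerre polynomials $L_n=L_n^{(x)}$ satisfy (see Szeg\H o \cite[\S5.1]{Sz})
\begin{gather}
L_n(u)=\frac{(n+x)!}{n!}\sum_{j=0}^n\binom nj\frac{(-u)^j}{(x+j)!},
\qquad
\int_0^\infty L_m(u)L_n(u)u^xe^{-u}du=\frac{(n+x)!}{n!}\,\mathbf 1_{m=n},\label{eq:lag1}\\
\sum_{n\ge0}L_n(u)w^n=(1-w)^{-x-1}\exp\Bigl(-\frac{uw}{1-w}\Bigr),\qquad |w|<1.\label{eq:lag2}
\end{gather}
Put $c_n=(-1)^n\sqrt{n!/(n+x)!}$. For $r\ge0$ and $m,n\in\Z_{\ge0}$, let
$$
K^-_r(m,n)=c_mc_n\int_0^rL_m(u)L_n(u)u^xe^{-u}du,
$$
and let $K^+_r=1-K^-_r$ be the same expression with the integral taken over $(r,+\infty)$.

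\begin{definition}[\cite{BO}]
$\DL^+(r,x+1)$ is the law of the random set $Z\subset\Z_{\ge0}$ such that $\Prob\{n_1,\dots,n_k\in Z\}=\det[K^+_r(n_i,n_j)]_{i,j=1}^k$ for all distinct $n_1,\dots,n_k$.
\end{definition}

By inclusion-exclusion, the set of holes $Z^\circ=\Z_{\ge0}\setminus Z$ has the same property with the kernel $K^-_r$. For $X\subset\Z_{\ge0}$, denote by $e_k(q^X)$ the coefficient of $\zeta^k$ in $\prod_{n\in X}(1+\zeta q^n)$. Then
\begin{equation}\label{eq:ek}
\E\, e_k(q^{Z^\circ})=\frac1{k!}\sum_{n_1,\dots,n_k\ge0}q^{n_1+\dots+n_k}\det[K^-_r(n_i,n_j)]_{i,j=1}^k.
\end{equation}

\subsection{The contour}
For $y\in\Z$ and $t\ge0$, set
$$
\xi(z)=\frac{1-qz}{1-z},\qquad
f_{y,t}(z)=\xi(z)^{-y}\exp\Bigl\{t\Bigl(\xi(z)-1-q+\frac q{\xi(z)}\Bigr)\Bigr\}.
$$
Let $D=\{z:|1-qz|\ge3|1-z|\}$. This is a closed disc with $1$ in its interior, and $|\xi|=3$ on its boundary $\partial D$. For $z\in D$ we have $3|1-z|\le1-q+q|1-z|$, whence $|1-z|<\frac{1-q}{1+q}$ and $\frac{2q}{1+q}<|z|<\frac2{1+q}$. Therefore
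\begin{equation}\label{eq:disc}
q|z'|<|z|\qquad\text{for all }z,z'\in D.
\end{equation}
In particular, $D$ contains neither $0$ nor $q^{-1}$.

Throughout the paper, $\oint$ stands for integration of every variable over $\partial D$ in the \emph{clockwise} direction, with a factor $(2\pi\mathbf i)^{-1}$ per variable. Thus a one-fold integral is minus the sum of the residues in $D$.

\subsection{An integral formula for the holes}

\begin{proposition}\label{pr:holes}
Let $x\ge0$, $r=(1-q)t$, and $Z\sim\DL^+(r,x+1)$. Then for $k\ge1$
\begin{equation}\label{eq:holes}
\E\, e_k(q^{Z^\circ})=\frac1{k!}\oint\det\Bigl[\frac1{z_i-qz_j}\Bigr]_{i,j=1}^k\,\prod_{i=1}^kf_{x,t}(z_i)\,dz_i.
\end{equation}
\end{proposition}

\begin{proof}
Set
$$
G_r(z)=(1-z)^{-x}\exp\Bigl(-\frac{rz}{1-z}\Bigr),\qquad
M_r(z,w)=\frac{G_r(w)}{G_r(z)\,(z-w)}=\sum_{n\ge0}M_{r,n}(z)w^n.
$$
By \eqref{eq:disc}, the series converges absolutely and uniformly for $z\in\partial D$, $w\in qD$. Since
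$$
\xi(z)-1-q+\frac q{\xi(z)}=(1-q)\Bigl(\frac z{1-z}-\frac{qz}{1-qz}\Bigr),
$$
we have $f_{x,t}(z)=G_r(qz)/G_r(z)$. Hence the integrand in \eqref{eq:holes} is
$$
\det[M_r(z_i,qz_j)]=\sum_{n_1,\dots,n_k\ge0}q^{n_1+\dots+n_k}\det[z_i^{n_i}M_{r,n_j}(z_i)].
$$
Integrating row by row, we get the right-hand side of \eqref{eq:ek} with $K^-_r$ replaced by the kernel $B_r(m,n)=\oint z^mM_{r,n}(z)\,dz$.

It remains to compute $B_r$. The function $M_{0,n}(z)$ is $(1-z)^x$ times a polynomial in $z^{-1}$. It is holomorphic in $D$, so $B_0=0$. Next, the equality $\frac z{1-z}-\frac w{1-w}=\frac{z-w}{(1-z)(1-w)}$ and \eqref{eq:lag2} give
$$
\partial_rM_r(z,w)=\frac1{(1-z)G_r(z)}\cdot\frac{G_r(w)}{1-w}=(1-z)^{x-1}e^{rz/(1-z)}\sum_{n\ge0}L_n(r)w^n.
$$
Substituting $z=1-v$ and using \eqref{eq:lag1}, we find
\begin{align*}
\partial_rB_r(m,n)&=L_n(r)\,e^{-r}\Res_{v=0}\,(1-v)^mv^{x-1}e^{r/v}\\
&=L_n(r)\,e^{-r}\sum_{j=0}^m\binom mj\frac{(-1)^jr^{x+j}}{(x+j)!}=c_m^2\,L_m(r)L_n(r)\,r^xe^{-r}.
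\end{align*}
Thus $B_r(m,n)=(c_m/c_n)K^-_r(m,n)$, and the factors $c_m/c_n$ cancel in the determinants.
\end{proof}

\section{Two lemmas on contour integrals}\label{sc:integrals}

For continuous functions $g_1,\dots,g_k$ on $\partial D$, write
$$
\langle g_1,\dots,g_k\rangle=q^{k(k-1)/2}\oint\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}\prod_{i=1}^kg_i(z_i)\frac{dz_i}{z_i}.
$$
Both lemmas of this section come from one residue identity. For a finite set $A$ of interior points of $D$ and $a\in A$, put
$$
\xi_A(z)=\prod_{b\in A}\frac{b-qz}{b-z},\qquad
\rho_A(a)=-\Res_{z=a}\frac{\xi_A(z)}z=(1-q)\prod_{b\in A\setminus\{a\}}\frac{b-qa}{b-a}.
$$
The remaining residues of $\xi_A(z)/z$ are $1$ at zero and $-q^{|A|}$ at infinity, so
\begin{equation}\label{eq:res}
\sum_{a\in A}\rho_A(a)=1-q^{|A|}.
\end{equation}

\begin{lemma}\label{lm:initial}
For integers $0\le n_1\le\dots\le n_k$ we have $\langle\xi^{n_1},\dots,\xi^{n_k}\rangle=\prod_{i=1}^k(q^{i-1}-q^{n_i})$.
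\end{lemma}

\begin{proof}
We split the pole at $1$ into simple ones, as in the integral form of the Macdonald operators \cite{BC}. It is enough to show that for nested sets $A_1\subset\dots\subset A_k$,
$$
\langle\xi_{A_1},\dots,\xi_{A_k}\rangle=\prod_{i=1}^k\bigl(q^{i-1}-q^{|A_i|}\bigr),
$$
because one can then send all points of $A_k$ to $1$. Integrate over $z_1$. By \eqref{eq:disc}, the only poles in $D$ are the points $a\in A_1$. At $z_1=a$, the factor $\frac{z_1-z_j}{z_1-qz_j}$ cancels the factor of $\xi_{A_j}(z_j)$ indexed by $a$. Hence
$$
\langle\xi_{A_1},\dots,\xi_{A_k}\rangle=\sum_{a\in A_1}\rho_{A_1}(a)\cdot q^{k-1}\langle\xi_{A_2\setminus\{a\}},\dots,\xi_{A_k\setminus\{a\}}\rangle,
$$
where the empty bracket is $1$. By induction on $k$, the coefficient of $\rho_{A_1}(a)$ equals $\prod_{i=2}^k(q^{i-1}-q^{|A_i|})$ for every $a$. Now apply \eqref{eq:res}.
\end{proof}

\begin{lemma}[{cf.\ \cite[Proposition 3.2.2]{BC}}]\label{lm:sym}
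With $(q;q)_k=(1-q)\cdots(1-q^k)$,
$$
\langle\underbrace{g,\dots,g}_k\rangle=\frac{(q;q)_k}{k!}\oint\det\Bigl[\frac1{z_i-qz_j}\Bigr]_{i,j=1}^k\,\prod_{i=1}^kg(z_i)\,dz_i.
$$
\end{lemma}

\begin{proof}
Cauchy's determinant formula gives
$$
\frac{q^{k(k-1)/2}}{z_1\cdots z_k}\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}=R(z)\det\Bigl[\frac1{z_i-qz_j}\Bigr],
\qquad R(z)=(1-q)^k\prod_{i<j}\frac{z_j-qz_i}{z_j-z_i}.
$$
We may average the integrand over the permutations of the variables. As the determinant is symmetric, it suffices to check that the $k!$ permuted copies of $R$ add up to $(q;q)_k$. This is an identity of rational functions, so we may assume that the $z_i$ form a $k$-point set $A$ inside $D$. By induction, the permutations that put a given $a\in A$ first contribute $\rho_A(a)\,(q;q)_{k-1}$. Now apply \eqref{eq:res} again.
\end{proof}

\section{Moments of the ASEP height function}\label{sc:ASEP}

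\subsection{A system of equations}
Fix $k\ge1$. Let $\W=\{y\in\Z^k:y_1\ge\dots\ge y_k\}$, and let $\delta_1,\dots,\delta_k$ be the standard basis of $\Z^k$.

\begin{definition}
A function $U_t(y)$ of $t\ge0$ and $y\in\W$, continuous in $t$, is called \emph{admissible} if it has the following three properties.

(i) If the coordinates of $y$ are distinct, then
$$
\partial_tU_t(y)=\sum_{i=1}^k\bigl(U_t(y-\delta_i)-(1+q)U_t(y)+qU_t(y+\delta_i)\bigr).
$$

(ii) If they are not, and $i$ is the smallest index with $y_i=y_{i+1}$, then
$$
U_t(y)=(1+q)U_t(y+\delta_i)-qU_t(y+\delta_i+\delta_{i+1}).
$$

(iii) The norm $\|U_t\|=\sup_{y\in\W}3^{y_1+\dots+y_k}|U_t(y)|$ is bounded on bounded time intervals.
\end{definition}

Note that all the points that occur in (i) and (ii) belong to $\W$.

\begin{lemma}\label{lm:unique}
An admissible function is determined by its values at $t=0$.
\end{lemma}

\begin{proof}
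By linearity, we may assume that $U_0=0$. If $y$ has distinct coordinates, then integrating (i) and using $3+(1+q)+\frac q3<6$, we get
$$
3^{y_1+\dots+y_k}|U_t(y)|\le6k\int_0^t\|U_s\|\,ds.
$$
For all other $y$, property (ii) gives
$$
3^{y_1+\dots+y_k}|U_t(y)|\le\Bigl(\frac{1+q}3+\frac q9\Bigr)\|U_t\|\le\frac79\,\|U_t\|.
$$
Since $\|U_t\|$ is finite, the two bounds imply $\|U_t\|\le6k\int_0^t\|U_s\|\,ds$. By (iii) and Gronwall's inequality, $U\equiv0$.
\end{proof}

\subsection{Two solutions}

\begin{lemma}\label{lm:ASEP}
The expectation \eqref{eq:U} is admissible.
\end{lemma}

\begin{proof}
Write $Q_m=q^{\HT_t(m)}$ and $\eta_m=\HT_t(m)-\HT_t(m+1)\in\{0,1\}$. Then $U_t(y)=\E F_y$, where $F_y=\prod_i(q^{i-1}-Q_{y_i})$. We have $|F_y|\le1$, and $F_y$ changes only when a particle crosses one of the bonds $(y_i-1,y_i)$, which happens at rate at most $k$. Hence $U_t(y)$ is Lipschitz in $t$, and Kolmogorov's equation $\partial_t\E F_y=\E\,\mathcal LF_y$ holds, where $\mathcal L$ is the generator of the ASEP.

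(i) A jump $m-1\to m$ multiplies $Q_m$ by $q$, and a jump $m\to m-1$ divides it by $q$. Therefore
\begin{align*}
\mathcal LQ_m&=\bigl((q-1)\eta_{m-1}(1-\eta_m)+q(q^{-1}-1)\eta_m(1-\eta_{m-1})\bigr)Q_m\\
&=(q-1)\eta_{m-1}Q_m+(1-q)\eta_mQ_m\\
&=(Q_{m-1}-Q_m)+q(Q_{m+1}-Q_m).
\end{align*}
The same equation holds for $q^{i-1}-Q_m$. If the $y_i$ are distinct, then a jump affects at most one factor of $F_y$. Thus $\mathcal L$ acts on $F_y$ by the Leibniz rule, and (i) follows.

(ii) Let $y_i=y_{i+1}=m$, and put $a=Q_m$, $b=Q_{m+1}$, $c=q^{i-1}$. Then
$$
(c-a)(qc-a)-(1+q)(c-b)(qc-a)+q(c-b)(qc-b)=(a-b)(a-qb).
$$
The right-hand side vanishes, because $a=q^{\eta_m}b$ with $\eta_m\in\{0,1\}$. Multiply by the other $k-2$ factors of $F_y$ and take the expectation.

(iii) Let $N$ be the number of jumps to the right attempted by the rightmost particle up to time $t$; it is a Poisson variable with mean $t$. If $N<y_1$, then $\HT_t(y_1)=0$, and the first factor of $F_y$ vanishes. Hence $3^{y_1+\dots+y_k}|F_y|\le3^{kN}$ for all $y\in\W$, and $\|U_t\|\le\E\,3^{kN}=e^{(3^k-1)t}$.
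\end{proof}

\begin{proposition}\label{pr:moments}
For all $t\ge0$ and $y\in\W$,
$$
\E\prod_{i=1}^k\bigl(q^{i-1}-q^{\HT_t(y_i)}\bigr)=\langle f_{y_1,t},\dots,f_{y_k,t}\rangle.
$$
\end{proposition}

\begin{proof}
Let us check that the right-hand side is admissible. Property (i) holds because $\partial_tf_{m,t}=f_{m-1,t}-(1+q)f_{m,t}+qf_{m+1,t}$, and (iii) holds because $|\xi|=3$ on $\partial D$. The difference of the two sides of (ii) is obtained by multiplying the integrand by
$$
1-\frac{1+q}{\xi(z_i)}+\frac q{\xi(z_i)\xi(z_{i+1})}=\frac{(1-q)(z_i-qz_{i+1})}{(1-qz_i)(1-qz_{i+1})}.
$$
This cancels the denominator $z_i-qz_{i+1}$. As $y_i=y_{i+1}$, the resulting integrand is skew-symmetric in $z_i$ and $z_{i+1}$, and its integral is zero.

By Lemmas \ref{lm:unique} and \ref{lm:ASEP}, it remains to compare the two sides at $t=0$, when $\HT_0(m)=\max(-m,0)$ and $f_{m,0}=\xi^{-m}$. If $y_1\ge0$, then both vanish: the first factor on the left is zero, and the integrand on the right is holomorphic in $z_1\in D$. If $y_1<0$, then the equality is Lemma \ref{lm:initial} with $n_i=-y_i$.
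\end{proof}

\section{From the ASEP to the discrete Laguerre ensemble}

\begin{theorem}[{\cite[Theorem 10.2]{BO}}]\label{th:main}
Let $q\in(0,1)$, $t\ge0$, $x\in\Z$, and let $Z$ be distributed according to $\DL^+((1-q)t,|x|+1)$. Then for every $\zeta\in\C\setminus\{-1,-q^{-1},-q^{-2},\dots\}$,
\begin{equation}\label{eq:main}
\E\prod_{i\ge0}\frac1{1+\zeta q^{\HT_t(x)+i}}=\E\prod_{n\in Z}\frac1{1+\zeta q^{\,n+\max(-x,0)}}.
\end{equation}
\end{theorem}

\begin{proof}
Assume first that $x\ge0$, and let $H=\{0,1,\dots,\HT_t(x)-1\}$. Applying in turn the finite $q$-binomial theorem, Proposition \ref{pr:moments}, and Lemma \ref{lm:sym} together with Proposition \ref{pr:holes}, we obtain for every $k\ge1$
$$
\E\,e_k(q^H)=\frac1{(q;q)_k}\,\E\prod_{i=1}^k\bigl(q^{i-1}-q^{\HT_t(x)}\bigr)=\frac{\langle f_{x,t},\dots,f_{x,t}\rangle}{(q;q)_k}=\E\,e_k(q^{Z^\circ}).
$$
For any $X\subset\Z_{\ge0}$ we have $\sum_k|\zeta|^ke_k(q^X)\le\prod_{n\ge0}(1+|\zeta|q^n)<\infty$. We may therefore multiply by $\zeta^k$ and sum under the expectations:
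$$
\E\prod_{n\in H}(1+\zeta q^n)=\E\prod_{n\in Z^\circ}(1+\zeta q^n),\qquad\zeta\in\C.
$$
Division by $\prod_{n\ge0}(1+\zeta q^n)$ gives \eqref{eq:main}.

Now let $x<0$. Exchanging particles with holes and reflecting the lattice by $m\mapsto-1-m$ preserves both the jump rates and the initial condition. The height function $\widetilde\HT_t(|x|)$ of the new process counts the holes of the original one in $(-\infty,x-1]$. This number and $\HT_t(x)$ change by the same amount at every jump, and their initial values are $0$ and $|x|$. Hence $\HT_t(x)=|x|+\widetilde\HT_t(|x|)$, and \eqref{eq:main} follows from the case already proved, with $(x,\zeta)$ replaced by $(|x|,\zeta q^{|x|})$.
\end{proof}

\begin{remark}
In the introduction and in Section 9 of the August 2016 version of \cite{BO}, the product on the left of \eqref{eq:main} is printed with $i\ge1$. This is a misprint for $i\ge0$, the range used in Sections 8 and 11 there. Indeed, for $t=0$ and $x\ge0$ one has $\HT_0(x)=0$ and $Z=\Z_{\ge0}$.
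\end{remark}

\begin{thebibliography}{99}

\bibitem{ABW} A.~Aggarwal, A.~Borodin, and M.~Wheeler, \emph{Deformed polynuclear growth in $(1+1)$ dimensions}, arXiv:2108.06018.

\bibitem{B} A.~Borodin, \emph{Stochastic higher spin six vertex model and Macdonald measures}, J. Math. Phys. \textbf{59} (2018); arXiv:1608.01553.

\bibitem{BC} A.~Borodin and I.~Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields \textbf{158} (2014), 225--400.

\bibitem{BC-dyn} A.~Borodin and I.~Corwin, \emph{Dynamic ASEP, duality and continuous $q^{-1}$-Hermite polynomials}, arXiv:1705.01980.

\bibitem{BCG} A.~Borodin, I.~Corwin, and V.~Gorin, \emph{Stochastic six-vertex model}, Duke Math. J. \textbf{165} (2016); arXiv:1407.6729.

\bibitem{BCS} A.~Borodin, I.~Corwin, and T.~Sasamoto, \emph{From duality to determinants for $q$-TASEP and ASEP}, Ann. Probab. \textbf{42} (2014), 2314--2382.

\bibitem{BO} A.~Borodin and G.~Olshanski, \emph{The ASEP and determinantal point processes}, Comm. Math. Phys. \textbf{353} (2017); arXiv:1608.01564.

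\bibitem{BP} A.~Borodin and L.~Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, arXiv:1601.05770.

\bibitem{BK} A.~Bufetov and S.~Korotkikh, \emph{Observables of stochastic colored vertex models and local relation}, arXiv:2011.11426.

\bibitem{C} I.~Corwin, \emph{Two ways to solve ASEP}, arXiv:1212.2267.

\bibitem{G} J.~G\"artner, \emph{Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes}, Stochastic Process. Appl. \textbf{27} (1988), 233--260.

\bibitem{IS} T.~Imamura and T.~Sasamoto, \emph{Current moments of 1D ASEP by duality}, J. Stat. Phys. \textbf{142} (2011), 919--930.

\bibitem{J} K.~Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. \textbf{209} (2000), 437--476.

\bibitem{LW} K.~Liechty and D.~Wang, \emph{Asymptotics of free fermions in a quadratic well at finite temperature and the Moshe--Neuberger--Shapiro random matrix model}, arXiv:1706.06653.

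\bibitem{Sch} G.~M.~Sch\"utz, \emph{Duality relations for asymmetric exclusion processes}, J. Stat. Phys. \textbf{86} (1997), 1265--1287.

\bibitem{Sz} G.~Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{TW1} C.~A.~Tracy and H.~Widom, \emph{Integral formulas for the asymmetric simple exclusion process}, Comm. Math. Phys. \textbf{279} (2008), 815--844; erratum, \textbf{304} (2011), 875--878.

\bibitem{TW2} C.~A.~Tracy and H.~Widom, \emph{A Fredholm determinant representation in ASEP}, J. Stat. Phys. \textbf{132} (2008), 291--300.

\end{thebibliography}

\end{document}
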